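\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amsthm, amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prob}{Problem}

\def\ind{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Embedding in Zero-Dimensional Metrizable Groups]
{A Short Proof of the Embedding Criterion\\
for Zero-Dimensional Metrizable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Mishchenko--Sipacheva characterization of
the subspaces of zero-dimensional metrizable groups. Clopen neighborhoods
of zero are obtained from a single estimate for the process of deleting
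closest pairs from a finite set. The characterization is then applied to
a subspace of Kulesza's space, which yields a metrizable Boolean group $G$
with $\ind G=0$ and $\dim G>0$.
\end{abstract}

\maketitle

The dimensions $\ind$ and $\dim$ agree on separable metrizable spaces.
Roy~\cite{Roy} showed that separability is essential here, and
Kulesza~\cite{Kul} found a simpler example inside $\omega_1^\omega$, whose
treatment was shortened further by Levin~\cite{Lev}. To transfer such
examples to topological groups, one needs to know which spaces lie in
metrizable groups with $\ind=0$. The answer is a criterion in terms of
clopen entourages. It was proved by Sipacheva~\cite{Sip}, who attributes
its statement to Mishchenko (1964). We know of no other proof.

The first section contains a new proof of this criterion. We keep three
ideas from~\cite{Sip}: a locally constant substitute $d$ for the metric,
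a group topology defined by sums of rapidly shrinking pairs, and the
removal of a pair on which $d$ is minimal. In~\cite{Sip}, the clopen sets
consist of words admitting decompositions of a special form. Separate
rearrangement arguments, which take up four lemmas and three corollaries,
show that these sets are neighborhoods of zero, that they are open, and
that they are closed. We define the sets by the removal process itself
and follow only its error, measured in the Graev norm. No decomposition
has to be rearranged, and one short induction (Lemma~\ref{greedy}) gives
all three properties at once. We also use the free Boolean group in place
of the free Abelian group. The only results quoted in the proof are the
classical metrization theorems for uniformities and for groups.

In the second section, we derive the principal application of the
criterion, a metrizable group for which $\ind$ and $\dim$ differ. The
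space used for this purpose in~\cite{Sip} is, as defined there, second
countable (see Remark~\ref{separable}), so we supply a different one and
verify its properties in full.

\section{Subspaces of Zero-Dimensional Metrizable Groups}

As in~\cite{Eng}, uniformities are separated and entourages are symmetric.

\begin{thm}[{\cite[Theorem~1.1]{Sip}}]\label{main}
For a topological space $X$, the following conditions are equivalent:
\begin{enumerate}
\item[\upshape (a)] $X$ is homeomorphic to a subspace of a metrizable
topological group $G$ with $\ind G=0$\textup;
\item[\upshape (b)] some uniformity inducing the topology of $X$ has a
countable base whose members are clopen in $X\times X$.
\end{enumerate}
\end{thm}

If (a) holds, then $G$ has a countable base of symmetric clopen
neighborhoods $O_n$ of the identity. The sets
$\{(x,y)\in X\times X:x^{-1}y\in O_n\}$ are clopen and form a base for the
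restriction to $X$ of the left uniformity of $G$. This gives (b).

From now on, assume (b). Choose a base of clopen entourages
$\U_0=X\times X,\ \U_1,\ \U_2,\dots$ with
$\U_{n+1}\circ\U_{n+1}\circ\U_{n+1}\subset\U_n$. By the metrization
lemma~\cite[Theorem~8.1.10]{Eng}, for such a sequence of entourages there
is a pseudometric $\rho$, which we may take bounded by $1$, such that
$$
\{(x,y):\rho(x,y)<2^{-n}\}\subset\U_n\subset\{(x,y):\rho(x,y)\le2^{-n}\}
\quad\text{for all $n$}.
$$
Thus $\rho$ is a metric inducing the topology of $X$. Put $d(x,x)=0$, and
put $d(x,y)=2^{-n}$ for $(x,y)$ in the clopen set $\U_n\setminus\U_{n+1}$.
Then $d$ is symmetric,
\begin{equation}\label{d}
\rho\le d\le2\rho,\quad\text{and $d$ is locally constant off the diagonal.}
\end{equation}

Let $B(X)$ be the group of finite subsets of $X$ under symmetric
difference, which we denote by $+$. We identify $x\in X$ with $\{x\}$. The
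Graev norm (see~\cite{Graev, SipB}) of $g\in B(X)$ is
$$
\|g\|=\inf\Bigl\{\sum_{i=1}^k\rho(x_i,y_i):
k\ge0,\ g=\sum_{i=1}^k(x_i+y_i)\Bigr\};
$$
it is infinite if the cardinality $|g|$ is odd. Clearly,
$\|f+g\|\le\|f\|+\|g\|$. Dropping a term $x+x$, or replacing two terms
$x+y$ and $y+z$ by $x+z$, shortens a representation without increasing the
sum of distances. Hence, for even $|g|$, the infimum is attained at a
partition of $g$ into pairs. In particular, $\|x+y\|=\rho(x,y)$, and
$\|g\|>0$ for $g\ne0$.

\begin{lem}\label{match}
Let $\|f+g\|\le r<\infty$. If $\rho(x,y)>r$ for all distinct $x,y\in f$,
then there is an injection $\varphi\colon f\to g$ with
$\rho(x,\varphi(x))\le r$ for all $x\in f$. Consequently, if $|f|>|g|$,
then $f$ contains distinct points $x$ and $y$ with $\rho(x,y)\le r$.
\end{lem}

\begin{proof}
Partition $f+g$ into pairs of diameter at most $r$. The partner of a point
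of $f\setminus g$ cannot lie in $f$, so it lies in $g\setminus f$. Send each
point of $f\setminus g$ to its partner, and fix the points of $f\cap g$.
\end{proof}

Below, $\eps$ and $\eta$ range over $(0,1/6]$. Put
$$
W_\eps=\Bigl\{\sum_{i=1}^k(x_i+y_i):
k\ge0,\ \rho(x_i,y_i)\le\eps^i\text{ for all $i$}\Bigr\}.
$$
These sets increase with $\eps$. Interlacing two sums, padded with zero
terms if necessary, shows that $W_{\eps^2}+W_{\eps^2}\subset W_\eps$.
So the $W_\eps$ form a base of (not necessarily open) neighborhoods of zero
for a first countable group topology, with which we equip $B(X)$. Every
$g\in W_\eps$ has even cardinality and satisfies $\|g\|\le2\eps$. The group
is therefore Hausdorff, and it is metrizable by the Birkhoff--Kakutani
theorem. It contains $X$ as a subspace, since
$$
\rho(x,y)\le\eps\ \Longrightarrow\ x+y\in W_\eps
\ \Longrightarrow\ \rho(x,y)\le2\eps.
$$
It remains to find a clopen set between $\{0\}$ and each $W_\eta$.

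\begin{defn}
A \emph{closest pair} of a finite set is a two-point subset $\{u,v\}$ with
the least possible value of $d(u,v)$. A \emph{reduction} of a set
$g\in B(X)$ of even cardinality consists in deleting a closest pair of $g$,
then a closest pair of the remainder, and so on until nothing is left; ties
may be broken in any way. The deletion of $\{u,v\}$ from a set of $2k$
points is \emph{$\eta$-admissible} if $d(u,v)\le\eta^k$. Let $V_\eta$
consist of the sets of even cardinality that have a reduction in which
every deletion is $\eta$-admissible.
\end{defn}

We have $0\in V_\eta$, and listing the deleted pairs in reverse order shows
that $V_\eta\subset W_\eta$. The next lemma says that every reduction of a
set near $f$ first deletes very short pairs and arrives at a set which is
still near $f$ and has no more points than $f$.

\begin{lem}\label{greedy}
Let $|f|=2m$ and $g\in f+W_\eps$. Fix any reduction of $g$. For $j\ge0$,
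let $g_j$ be the first set in this reduction, possibly $g$ itself, that has
at most $2(m+j)$ points. Then
\begin{enumerate}
\item[\upshape (i)] $\|g_0+f\|\le6\eps$\textup;
\item[\upshape (ii)] if $\{u,v\}$ is deleted from a set of $2(m+j)$ points,
where $j\ge1$, then $d(u,v)\le4\eps^j$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=f+\sum_{i=1}^k(x_i+y_i)$ with $\rho(x_i,y_i)\le\eps^i$, and put
$f_j=f+\sum_{i=1}^j(x_i+y_i)$ for $0\le j\le k$. Then $|f_j|\le2(m+j)$, so
$f_k=g=g_k$. We show by downward induction on $j$ that
\begin{equation}\label{error}
\|g_j+f_j\|\le6\eps^{j+1}.
\end{equation}
This is trivial for $j=k$. If it holds for some $j\ge1$, then
$$
\|g_j+f_{j-1}\|\le6\eps^{j+1}+\eps^j\le2\eps^j.
$$
When $g_{j-1}=g_j$, this already gives~\eqref{error} for $j-1$. Otherwise,
$|g_j|=2(m+j)>|f_{j-1}|$ and $g_{j-1}=g_j+u+v$, where $\{u,v\}$ is a closest
pair of $g_j$. By Lemma~\ref{match}, two distinct points of $g_j$ are at
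$\rho$-distance at most $2\eps^j$. Hence $\rho(u,v)\le d(u,v)\le4\eps^j$
by~\eqref{d}, and
$$
\|g_{j-1}+f_{j-1}\|\le2\eps^j+4\eps^j=6\eps^j.
$$
This completes the induction, in the course of which we have proved (ii).
Assertion (i) is~\eqref{error} for $j=0$.
\end{proof}

\begin{claim}
Each $V_\eta$ is clopen in $B(X)$.
\end{claim}

\begin{proof}
Given $f\in B(X)$, we find an $\eps$ such that $f+W_\eps$ is contained in
$V_\eta$ or disjoint from it. If $|f|$ is odd, any $\eps$ will do. Let
$|f|=2m$. Using~\eqref{d}, choose $\eps$ so small that $4\eps\le\eta^{m+1}$
and, for all distinct $x,y\in f$,
$$
\rho(x,y)>6\eps,\qquad
d(x',y')=d(x,y)\ \text{ whenever }\ \rho(x,x'),\,\rho(y,y')\le6\eps.
$$
Take any $g\in f+W_\eps$ and any reduction of $g$, and apply
Lemma~\ref{greedy}. Since $4\eps^j\le\eta^{m+j}$ for $j\ge1$, all deletions
leading from $g$ to $g_0$ are $\eta$-admissible. By Lemma~\ref{match}, there
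is an injection $f\to g_0$ moving each point by at most $6\eps$. It is onto,
because $|g_0|\le2m$, and it preserves $d$ by the choice of $\eps$. The
definition of $V_\eta$ involves only the values of $d$, so $g_0\in V_\eta$
if and only if $f\in V_\eta$.

Now if $f\in V_\eta$, then $g_0\in V_\eta$, and hence $g\in V_\eta$.
Conversely, if $g\in V_\eta$, we take a reduction witnessing this; then
$g_0\in V_\eta$, and hence $f\in V_\eta$.
\end{proof}

The sets $V_\eta$ thus form a clopen base at zero. So $\ind B(X)=0$, and
Theorem~\ref{main} is proved.

\begin{rem}\label{closed}
As in~\cite{Sip}, the embedding is closed. Indeed, $W_\eps$ misses $X$. If
$|f|\ge2$ and $2\eps$ is less than all distances between distinct points of
$f$, then $f+W_\eps$ misses $X$ by Lemma~\ref{match}.
\end{rem}

\section{A Zero-Dimensional Metrizable Group of Positive Covering Dimension}

Give $\omega_1$ the order topology. Let $L$ be the set of nonzero countable
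limit ordinals and $S=\omega_1\setminus L$ the set of isolated points. For
$k\in\N=\{1,2,\dots\}$, the sets $L+k=\{\delta+k:\delta\in L\}$ are pairwise
disjoint unbounded subsets of $S$. Sequences are indexed by $\N$,
juxtaposition denotes concatenation, and $x|_n=x_1\dots x_n$.

We use two standard facts about stationary sets~\cite[Chapter~II]{Kun}.
First, $L$ contains $\omega_1$ pairwise disjoint stationary sets. Second (the
pressing down lemma), a function $\beta$ on a stationary set with
$\beta(\delta)<\delta$ for all $\delta$ is constant on a stationary subset.

Fix pairwise disjoint stationary sets $L_s\subset L$, one for each finite
sequence $s\in S^{<\omega}$, including the empty one. Let $Y$ be the subspace
of the product $\omega_1^{\N}$ consisting of $S^{\N}$ and of all sequences
$$
s\,\delta\,y,\qquad\text{where }k\in\N,\quad s\in S^{k-1},\quad
\delta\in L_s,\quad y\in(L+k)^{\N},\quad y_1=\delta+k.
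$$
Apart from the omission of an initial isolated coordinate, this is Kulesza's
definition~\cite{Kul} with one added requirement, $\delta\in L_s$. Some change
is necessary, because Kulesza's space itself does not satisfy
condition~(b)~\cite[Section~3]{Sip}. The proof of that fact places the same
limit ordinal after two different initial segments, and our requirement
forbids this.

For each $\delta\in L$, fix a decreasing base at $\delta$ consisting of clopen
intervals $I_n(\delta)$, $n\in\N$. For $x\in Y$ and $n\in\N$, put
$N_n(x)=\{y\in Y:y|_n=x|_n\}$ if $x|_n\in S^n$. If $x_k\in L$ for some
(necessarily unique) $k\le n$, put
$$
N_n(x)=\{y\in Y: y_k\in I_n(x_k),\ y_i=x_i
\text{ for all $i\le\max\{n,k+1\}$ with $i\ne k$}\}.
$$
These sets are clopen and form a decreasing base at $x$. Membership in
$N_m(y)$ depends only on the first $m+1$ coordinates. Therefore,
\begin{equation}\label{absorb}
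\text{if $x|_{m+1}\in S^{m+1}$, $n>m$, and $N_n(x)$ meets $N_m(y)$, then
$N_n(x)\subset N_m(y)$.}
\end{equation}

\begin{claim}\label{entourages}
The sets $\U_n=\bigcup_{x\in Y}N_n(x)\times N_n(x)$ are clopen in $Y\times Y$
and form a base of a uniformity inducing the topology of $Y$.
\end{claim}

\begin{proof}
The $\U_n$ form a decreasing sequence of symmetric open neighborhoods of the
diagonal. Three properties remain to be checked.

(i) \emph{$\U_{n+2}\circ\U_{n+2}\subset\U_n$.} Let
$z\in N_{n+2}(x)\cap N_{n+2}(y)$. It suffices to show that the union of these
two sets lies in $N_n(x)$ or in $N_n(y)$. If $x|_{n+1}$ or $y|_{n+1}$ belongs to
$S^{n+1}$, this follows from~\eqref{absorb}. Otherwise, $x_k,y_l\in L$ for some
$k,l\le n+1$. Then $z_{n+2}\in(L+k)\cap(L+l)$, so $k=l$. Next,
$x_k+k=z_{k+1}=y_k+k$, so $x_k=y_k$. Thus $x|_{n+2}=y|_{n+2}$, and the two sets
coincide.

(ii) \emph{For any $x\in Y$ and $m\in\N$, there is an $n$ such that
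$x\in N_n(y)$ implies $N_n(y)\subset N_m(x)$.} There are only finitely many
pairs $(k,\delta)$ with $k\le m+1$, $\delta\in L$, and $x_{k+1}=\delta+k$.
Choose $n\ge m+2$ so that, for each of them, $x_k\notin I_n(\delta)$ unless
$x_k=\delta$. Let $x\in N_n(y)$. If $y|_{m+1}\in S^{m+1}$, apply~\eqref{absorb}.
Otherwise, $y_k\in L$ for some $k\le m+1$. Then $x_{k+1}=y_k+k$ and
$x_k\in I_n(y_k)$, so $x_k=y_k$ and $N_n(y)=N_n(x)\subset N_m(x)$.

(iii) \emph{$\U_n$ is closed.} Since $Y$ is first countable, it suffices to
consider sequences $x^j\to x$ and $y^j\to y$ with $x^j,y^j\in N_n(z^j)$. If
$x|_n=y|_n$, then $y\in N_n(x)$, because a limit coordinate determines the next
one. So suppose that $x_k\ne y_k$ for some $k\le n$. For large $j$ we have
$x^j_k\ne y^j_k$, and hence $z^j_k\in L$.

Let $k<i\le\max\{n,k+1\}$. Then $x^j_i=y^j_i=z^j_i$ for large $j$, so
$z^j_i\to x_i=y_i$. This ordinal is not in $L$, for otherwise it would belong to
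both of the disjoint sets $L_{x|_{i-1}}$ and $L_{y|_{i-1}}$. It is therefore
isolated, and $z^j_i$ is eventually constant. Moreover, $z^j_{k+1}$ determines
$z^j_k$, which determines $z^j|_{k-1}$. Thus $N_n(z^j)$ is one and the same
closed set for all large $j$. This set contains $x$ and $y$, so
$(x,y)\in\U_n$.
\end{proof}

The added requirement does no harm to the covering dimension, because the
pressing down lemma applies to each $L_s$. The following argument adapts the
one for Kulesza's space~\cite{Kul}. Its notion of regularity comes from
Levin~\cite{Lev}; compare~\cite[Section~3]{Sip}.

\begin{claim}\label{nopartition}
The open cover of $Y$ by the sets $\{x\in Y:x_1\le\alpha\}$, $\alpha<\omega_1$,
is not refined by any partition of $Y$ into open sets.
\end{claim}

\begin{proof}
Suppose that $\mathcal P$ is such a partition. Given
$f\colon S^{<\omega}\to\omega_1$, call $y\in S^{\N}$ \emph{$f$-fast} if
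$y_{i+1}>f(y|_i)$ for all $i\ge0$. Call $s\in S^{<\omega}$ \emph{regular} if
there are $P\in\mathcal P$ and $f$ such that $sy\in P$ for every $f$-fast $y$.

We first show that $s$ is regular whenever $s\mu$ is regular for all $\mu\in S$.
Let $s\in S^{k-1}$, and let $P_\mu$ and $f_\mu$ witness the regularity of $s\mu$.
The set
$$
D=\{\delta\in L_s:f_\mu(\varnothing)<\delta
\text{ for all $\mu\in S$ with $\mu<\delta$}\}
$$
is stationary, being the intersection of $L_s$ with a closed unbounded set. Let
$\delta\in D$. There are only countably many $\mu\in S$ below $\delta$, so we can
choose, term by term, a sequence $y\in(L+k)^{\N}$ with $y_1=\delta+k$ which is
$f_\mu$-fast for all of them. Then $s\mu y\in P_\mu$ for these $\mu$, and
$s\mu y$ tends to the point $s\delta y\in Y$ as $\mu$ increases to $\delta$. The
member of $\mathcal P$ containing $s\delta y$ is open, so there is a
$\beta(\delta)<\delta$ such that $P_\mu$ is the same for all $\mu\in S$ with
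$\beta(\delta)<\mu<\delta$. By the pressing down lemma, $\beta(\delta)$ takes a
single value $\beta$ for unboundedly many $\delta$. Hence $P_\mu$ is the same for
all $\mu\in S$ above $\beta$. The function given by $f(\varnothing)=\beta$ and
$f(\mu t)=f_\mu(t)$ now shows that $s$ is regular.

The empty sequence is not regular, since the first coordinates of $f$-fast
sequences are unbounded for every $f$. By the preceding paragraph, we can
therefore construct $x\in S^{\N}$ with no regular initial segment. But some
$N_n(x)$ lies in a member of $\mathcal P$, and then $x|_n$ is regular, a
contradiction.
\end{proof}

\begin{cor}\label{group}
There is a metrizable Boolean group $G$ with $\ind G=0$ and $\dim G>0$.
\end{cor}

\begin{proof}
By Claim~\ref{entourages}, the construction of the first section applies to $Y$.
It gives a metrizable group $G=B(Y)$ with $\ind G=0$, in which $Y$ is closed by
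Remark~\ref{closed}. If $\dim G=0$, then $\dim Y=0$. In a metrizable space with
$\dim=0$, every open cover is refined by a partition into open
sets~\cite[Chapter~7]{Eng}. This contradicts Claim~\ref{nopartition}.
\end{proof}

\begin{rem}\label{separable}
In~\cite[Section~2]{Sip}, the role of $Y$ is played by Mr\'owka's space
$\nu\mu_0(A)$, with $A$ the countable set of finitely supported binary
sequences. Each basic open set $U_n(\boldsymbol x,t)$ defined there is specified
by finitely many integers, an interval with dyadic endpoints, finitely many
elements of $A$, and at most one finite binary word. For this choice of $A$, the
space is therefore second countable, and it cannot have both $\ind=0$ and
$\dim>0$. This has no bearing on Theorem~\ref{main}, and Corollary~\ref{group}
confirms the existence statement made in~\cite{Sip}.
\end{rem}

\section{Concluding Remarks}

The space $Y$ is completely metrizable. To see this, fix $k$ and let
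$T_k=\{x\in Y:x_k\in L\}$. For each $\delta\in L$, the set
$\{x\in T_k:x_k=\delta\}$ is a product of $G_\delta$ subsets of $\omega_1$, and
it lies in the open set $\{x\in\omega_1^{\N}:x_{k+1}=\delta+k\}$. These open sets
are pairwise disjoint, so $T_k$ is a $G_\delta$ subset of $\omega_1^{\N}$. Hence
so is
$$
Y=\bigcap_{k\in\N}\bigl(T_k\cup\{x\in\omega_1^{\N}:x_k\in S\}\bigr).
$$
A $G_\delta$ subset of a countable product of locally compact Hausdorff spaces is
\v Cech-complete, and a \v Cech-complete metrizable space is completely
metrizable~\cite[Sections~3.9 and~4.3]{Eng}. Thus a completely metrizable
subspace of a zero-dimensional metrizable group need not be strongly
zero-dimensional. This answers Problem~3 of~\cite{Sip} in the negative.

Our arguments do not settle the following questions
(cf.~\cite[Problems~2 and~7]{Sip}).

\begin{prob}
Can the group in Corollary~\ref{group} be chosen completely metrizable?
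\end{prob}

\begin{prob}
What is the exact value of $\dim B(Y)$?
\end{prob}

\begin{thebibliography}{9}

\bibitem{Eng}
R.~Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{Graev}
M.~I.~Graev, \emph{Free topological groups}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{12} (1948), 279--324.

\bibitem{Kul}
J.~Kulesza, \emph{An example in the dimension theory of metrizable spaces},
Topology Appl. \textbf{35} (1990), 109--120.

\bibitem{Kun}
K.~Kunen, \emph{Set Theory: An Introduction to Independence Proofs},
North-Holland, Amsterdam, 1980.

\bibitem{Lev}
M.~Levin, \emph{A remark on Kulesza's example}, Proc. Amer. Math. Soc.
\textbf{128} (2000), 623--624.

\bibitem{Roy}
P.~Roy, \emph{Nonequality of dimensions for metric spaces}, Trans. Amer. Math.
Soc. \textbf{134} (1968), 117--132.

\bibitem{Sip}
O.~V.~Sipacheva, \emph{Nonequality of dimensions for metric groups},
arXiv:math/0606146, 2006.

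\bibitem{SipB}
O.~V.~Sipacheva, \emph{Free Boolean topological groups}, Axioms \textbf{4}
(2015), 492--517.

\end{thebibliography}

\end{document}
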